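\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
\title[Homotopy types and additive complexity]{On the number of homotopy types of semi-algebraic sets of bounded additive complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
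We prove that lists of real polynomials in $k$ variables of total additive complexity at most $a$, divisions being allowed, have at most $2^{O(a^4(k+a)^2)}$ homotopy types. Barone and Basu had proved a bound $2^{(k+a)^{O(1)}}$, and an explicit bound, $2^{O((k+a)^8)}$, was known only without divisions. We also prove that for fixed $a$ the number of types is polynomial in $k$, with degree singly exponential in $a$, and that such a degree is necessary. Finally, we give the lower bound $2^{\Omega(a^2k)}$ for $a\le k\le 2^{a/4}$, and relate the remaining gap to the sharpness of Khovanski\u{\i}'s theorem.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

The topology of a semi-algebraic set is limited by the size of any formula defining it. The classical bounds on Betti numbers, such as Milnor's \cite{Mi}, measure size by degrees. Khovanski\u{\i} \cite{Kh} showed that the number of monomials can take the place of the degree.

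One can also ask how many topological types are defined by formulas of a given size. This paper treats that question when size is measured by \emph{additive complexity}, which counts the additions in a program and leaves multiplications and divisions free. Coste \cite{Co} and van den Dries \cite{Dr} proved that the number of types is finite. Singly exponential bounds for homotopy types are due to Basu and Vorobjov \cite{BV} for programs without divisions, and to Barone and Basu \cite{BB} in general.

\subsection{Homotopy types of lists of polynomials}
We need some definitions to state these results.

\begin{definition}
A polynomial $P\in\R[X_1,\dots,X_k]$ has \emph{additive complexity at most $a$} if there are rational functions $Q_1,\dots,Q_a$ with the following properties. Each $Q_j$ is a sum of two terms $cX^\alpha Q_1^{\gamma_1}\cdots Q_{j-1}^{\gamma_{j-1}}$, with real coefficients and integer exponents, and $P$ is a single such term in $X,Q_1,\dots,Q_a$. The representation is \emph{division-free} if no exponent is negative.
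\end{definition}

\begin{definition}
For a list $\PP=(P_1,\dots,P_s)$ and $\Sigma\subset\{-1,0,1\}^s$, put
\[
S_\Sigma(\PP)=\{X\in\R^k\mid \sign\PP(X)\in\Sigma\}.
\]
Two lists of equal length have the same \emph{homotopy type} if, for every $\Sigma$, their sets $S_\Sigma$ are homotopy equivalent.
\end{definition}

\begin{notation}
Let $\mathcal A_{k,a}$ be the family of lists in $k$ variables in which $P_i$ has additive complexity at most $a_i$, where $a_i\ge1$ and $\sum a_i\le a$. Let $H(k,a)$ be the number of homotopy types in $\mathcal A_{k,a}$.
\end{notation}

\begin{theorem}[\cite{BB,BV}]
We have $H(k,a)\le 2^{(k+a)^{O(1)}}$. The lists with division-free representations have at most $2^{O((k+a)^8)}$ homotopy types.
\end{theorem}

We know of no later improvement of either bound. Our first result improves both.

\begin{theorem}\label{thm:main}
For all $k,a\ge1$, we have $H(k,a)\le 2^{O(a^4(k+a)^2)}$.
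\end{theorem}

Our second result shows that the dependence on the number of variables is eventually not exponential at all.

\begin{theorem}\label{thm:poly}
There are functions $C(a)$ and $D(a)=2^{O(a^5)}$ such that
\[
H(k,a)\le C(a)\,(k+1)^{D(a)}\qquad\text{for all }k,a\ge1.
\]
\end{theorem}

The proof gives no estimate for $C(a)$.

\begin{remark}
In \cite{BB} the value $a_i=0$ is allowed. A list may then contain any number of monomials, and these are replaced there by the $k$ variables. The resulting lists lie in our $\mathcal A_{k,k+a}$, so Theorem \ref{thm:main} gives $2^{O((k+a)^6)}$ under that convention. For Theorem \ref{thm:poly} it matters that the length of the list is bounded: the $2^k$ lists $(X_1,\dots,X_k,\prod_{l\in I}X_l-1)$ have distinct types.
\end{remark}

\subsection{Lower bounds and fewnomials}
Let $\Xi(n)$ be the largest number of non-degenerate positive solutions of $n$ polynomial equations in $n$ variables involving $2n+1$ monomials in all. It is known that $\binom{2n}{n}\le\Xi(n)\le2^{O(n^2)}$; see \cite{Bi,WW} for the lower bound and \cite{Kh,BS,WW} for the upper bound.

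\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] If $a\ge2$ and $m=2^{\lfloor a/2\rfloor}$, then $H(k,a)\ge\binom{k+m-1}{m-1}$.
\item[(ii)] If $a\ge30$ and $a\le k\le2^{a/4}$, then $H(k,a)\ge2^{\lfloor a/10\rfloor^2k/2}$.
\item[(iii)] For all $n\ge1$, we have $H(5n,13n)\ge(\Xi(n)/n)^{n^2}$.
\end{enumerate}
\end{theorem}

By (i), the best degree in Theorem \ref{thm:poly} is $2^{a^{\Theta(1)}}$. In the range of (ii), the logarithm of $H(k,a)$ lies between constant multiples of $a^2k$ and of its square. We do not close this gap, but we can locate it.

An \emph{exponential polynomial of format $(n,\ell,d)$} is a polynomial of degree at most $d$ in $z_1,\dots,z_n$ and in $\ell$ prescribed functions among $e^{z_1},\dots,e^{z_n}$. Let $\Kh(n,\ell,d)$ be the largest number of non-degenerate common real zeros of $n$ such functions with the same $\ell$ exponentials. Khovanski\u{\i}'s theorem (\cite{Kh}; see also \cite[Theorem 1.1]{LN}) gives
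\begin{equation}\label{eq:kh}
\Kh(n,\ell,d)\le 2^{\ell(\ell-1)/2}\,d^n(nd+1)^\ell .
\end{equation}

\begin{corollary}\label{cor:gap}
We have $2^{\Omega(n^3)}\le H(n,n)\le2^{O(n^6)}$. If the factor $2^{\ell(\ell-1)/2}$ in \eqref{eq:kh} can be replaced by $\ell^{O(\ell)}$, then $H(n,n)\le2^{O(n^3\log n)}$. Conversely, a bound $H(n,n)\le2^{O(n^\kappa)}$ implies $\Xi(n)\le2^{O(n^{\kappa-2})}$.
\end{corollary}

Thus the exponent $3$ would give a singly exponential fewnomial bound $\Xi(n)\le 2^{O(n)}$, and any exponent below $4$ would give a power saving in the exponent of the known one. A similar quadratic loss occurs in the bounds of Karpinski and Macintyre \cite{KM} for VC dimension.

Sections \ref{sec:main}, \ref{sec:poly} and \ref{sec:lower} prove Theorems \ref{thm:main}, \ref{thm:poly} and \ref{thm:lower} respectively. \emph{Definable} always refers to the real exponential field, which is o-minimal \cite{Wi}. We use the standard facts of o-minimal and semi-algebraic geometry from \cite{Dr,BCR}.

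\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Outline of the proof}
As in \cite{BV}, we regard coefficients and exponents as real parameters, replace signs by generic thresholds, and count components of a parameter set by means of fibred products. The difficulty is that, for most parameters, a program with divisions computes a function that does not extend across the zeros of its denominators. Barone and Basu deal with divisions through Hausdorff limits and iterated fibred joins, which multiply the number of variables several times.

We instead cut out a compact set of parameters by inequalities that involve at most two points of $\R^k$ at a time. On the relevant components of this set, the inequalities force a $C^1$ extension to exist and to vary continuously. A change of coordinates keeps the number of exponentials in each inequality independent of $k$. The outcome is the following estimate.

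\begin{proposition}\label{prop:main}
For an absolute constant $C$,
\[
H(k,a)\le 2^{Ca(k+a)^2\log(2a)}\;\Kh\bigl(Ca(k+a)^2,\;Ca^2(k+a),\;Ca\bigr).
\]
\end{proposition}

\subsection{Preliminaries}
Let $\PP\in\mathcal A_{k,a}$ have length $s\le a$. Concatenating the representations of its members, and padding if necessary, gives a \emph{program}
\begin{equation}\label{eq:prog}
Q_j=M_{2j-1}+M_{2j},\qquad P_i=M_{2a+i},\qquad M_\nu=c_\nu X^{\alpha_\nu}Q^{\gamma_\nu}.
\end{equation}
Here $j\le a$, $i\le s$ and $\nu\le r:=2a+s$, and the terms of $Q_j$ involve only earlier $Q$'s. We may assume that no $Q_j$ is identically zero: otherwise give the coefficient $0$ to the terms containing it, and replace it by $1$.

We use the approximation theorem of Gabrielov and Vorobjov in the following form.

\begin{proposition}[{\cite[Theorem 1.10(ii)]{GV}}]\label{prop:GV}
Let $f_0,\dots,f_s$ be continuous definable functions on $\R^k$, with $\{f_0\ge0\}$ compact. Let $T_\Sigma$ be the union, over $\sigma\in\Sigma$ and $0\le j\le k$, of the sets
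\[
\{f_0\ge\delta_j;\ \ \sigma_if_i\ge\delta_j\text{ if }\sigma_i\ne0;\ \ |f_i|\le\eps_j\text{ if }\sigma_i=0\}.
\]
For $0<\eps_0\ll\delta_0\ll\dots\ll\eps_k\ll\delta_k\ll1$, the set $T_\Sigma$ is homotopy equivalent to $\{f_0>0,\ \sign(f_1,\dots,f_s)\in\Sigma\}$.
\end{proposition}

The next lemma is a version of the counting argument in \cite{BV}.

\begin{lemma}\label{lem:count}
Let $N\ge2$, and let $Z_1,\dots,Z_m\subset\R^N\times\R^q$ be common zero sets of exponential polynomials of format $(N+q,\ell,d)$. Suppose that the projection $\pi:Z_\iota\to\R^N$ has a continuous local section through every point, and that $\YY=\R^N\setminus\bigcup_\iota\pi(Z_\iota)$ is bounded. Then
\[
b_0(\YY)\le N\,m^N\,\Kh(N(q+1),N\ell,2d).
\]
\end{lemma}

\begin{proof}
First, a common zero set $Z=\{F_1=F_2=\dots=0\}$ of format $(n,\ell,d)$ has total Betti number at most $\Kh(n,\ell,2d)$. This is Milnor's argument \cite{Mi}. The intersection of $Z$ with a large ball is a decreasing intersection of compact manifolds $\{\sum F_i^2+\eps^2|z|^2\le\delta^2\}$. The Betti numbers of such a manifold are bounded by the number of critical points of a generic linear function on its boundary. These are non-degenerate solutions of a system of format $(n,\ell,2d)$, since differentiation preserves the format.

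The set $O=\R^N\setminus\YY$ is open, so $\YY$ is compact, and $b_0(\YY)=b_{N-1}(O)$ by Alexander duality. The map $\bigsqcup_\iota Z_\iota\to O$ is surjective and locally split. For such maps the descent spectral sequence (\cite[Theorem 1 and the remarks on locally split maps]{GVZ}; see also \cite{Ze}) gives
\[
b_{N-1}(O)\le\sum_{p=0}^{N-1}b_{N-1-p}(W^p),
\]
where $W^p$ is the $(p+1)$-fold fibred product over $O$. Each $W^p$ is a disjoint union of at most $m^N$ zero sets, in at most $N(q+1)$ variables and with at most $N\ell$ exponentials.
\end{proof}

\subsection{A compact set of parameters}
Fix $s$ and the parities of all exponents in \eqref{eq:prog}. The coefficients and exponents form a point $y\in\R^N$, where $N\le3a(k+a+1)$. We allow $y$ to be any real point. For $u\ne0$, a power $u^e$ then means $|u|^e$ if the prescribed parity is even, and $\sign(u)|u|^e$ if it is odd. We substitute
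\[
X_l=\psi(x_l),\qquad \psi(x)=\sign(x)\exp(x^2-x^{-2}),\qquad\psi(0)=0.
\]
The map $\psi$ is a definable $C^\infty$ homeomorphism of $\R$, and $\log|X_l|$ is a rational function of $x_l$. We write $f_i$ for $P_i$ as a function of $x$, and $f=(f_1,\dots,f_s)$.

Take finitely many lists of distinct homotopy types with the given length and parities. We call them, and their parameters, \emph{samples}. For a sample, $f$ is smooth on $\R^k$. By Hardt triviality there is an open ball $B=\{|x|<\rho\}$ such that intersecting with $B$ changes the homotopy type of none of the sets $\{\sign f\in\Sigma\}$ of the samples. Let $f_0$ be a positive multiple of $\rho^2-|x|^2$.

Given thresholds as in Proposition \ref{prop:GV}, put $\Theta=\{\pm\eps_j,\pm\delta_j\}$. Call $f\in C^1(\overline B,\R^s)$ \emph{regular} if, at each point of $\overline B$, those of $f_0,\dots,f_s$ whose values lie in $\Theta$ have linearly independent gradients.

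For fixed thresholds, Sard's theorem shows that all samples become regular after multiplying $f_0,\dots,f_s$ by almost any positive constants. By Fubini's theorem we can fix the constants so that this holds for almost all thresholds. The thresholds allowed by Proposition \ref{prop:GV} form a set of positive measure. So we may, and do, fix $\Theta$ such that all samples are regular and the proposition applies to all of them and to all $\Sigma$.

\begin{lemma}\label{lem:isotopy}
The regular maps form an open subset of $C^1(\overline B,\R^s)$. Different samples lie in different components of it.
\end{lemma}

\begin{proof}
Openness follows from compactness of $\overline B$. Two samples in one component are joined by a polygonal path of regular maps, whose vertices can be taken smooth. Along each segment, the hypersurfaces $f_i=\theta$, $\theta\in\Theta$, cross normally, and their intersections submerse onto the segment. Thom's first isotopy lemma, applied on the compact set $\{f_0\ge\delta_0\}$, shows that the two samples have homeomorphic sets $T_\Sigma$ for all $\Sigma$. This contradicts Proposition \ref{prop:GV}.
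\end{proof}

For arbitrary $y$, define open sets
\[
G_0(y)=\{x\in B\mid x_1\cdots x_k\ne0\},\qquad G_j(y)=\{x\in G_{j-1}(y)\mid Q_j\ne0\}.
\]
The function $Q_j$ is analytic in $(y,x)$ on the open set where $x\in G_{j-1}(y)$. On $G_j(y)$ put
\[
L_j=f_0^{-2}+\sum_{l=1}^kx_l^{-2}+\sum_{i=1}^jQ_i^{-2}.
\]
On $G_a(y)$ the map $f$ is defined, and we write $j^1f=(f,Df)$. All derivatives are taken in $x$.

\begin{definition}
For $\Lambda>0$, let $\YY$ be the set of $y$ with $|y|\le\Lambda$ that satisfy the following conditions.
\begin{enumerate}
\item[(Y1)] For $0\le j\le a$ and $x\in G_j(y)$, either $L_j\le\Lambda$ or $|\nabla L_j|\ge1$.
\item[(Y2)] For $x,x'\in G_a(y)$, we have $|j^1f(x)-j^1f(x')|\le\Lambda|x-x'|$.
\item[(Y3)] For $I\subset\{0,\dots,s\}$, $\theta\in\Theta^I$, $\lambda\in\R^I$ and $x\in G_a(y)$,
\[
|\lambda|^2\sum_{i\in I}(f_i-\theta_i)^2+\Bigl|\sum_{i\in I}\lambda_i\nabla f_i\Bigr|^2\ge|\lambda|^2/\Lambda .
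\]
\end{enumerate}
Let $\YY'$ be the set of $y\in\YY$ for which $G_a(y)$ is dense in $B$.
\end{definition}

\begin{lemma}\label{lem:samples}
For large $\Lambda$, all samples lie in $\YY'$.
\end{lemma}

\begin{proof}
For a sample, $G_a(y)$ is dense because the $Q_j$ are non-zero rational functions of $X$. Conditions (Y2) and (Y3) hold for large $\Lambda$ because $f$ is smooth and regular on $\overline B$. For (Y1) we argue as in \cite{Ku}. If it failed for all $\Lambda$, there would be a definable $C^1$ arc in some $G_j(y)$ along which $L_j\to\infty$ and $|\nabla L_j|<1$. This is impossible, since a bounded definable arc has finite length.
\end{proof}

Fix such a $\Lambda$.

\begin{lemma}\label{lem:clopen}
The set $\YY'$ is open and closed in $\YY$.
\end{lemma}

\begin{proof}
For a compact set $C$ of parameters and $\tau>0$, the set
\[
\{(y,x)\mid y\in C,\ x\in G_j(y),\ L_j\le\tau\}
\]
is compact. This is clear for $j=0$, and the set for $j$ is cut out of the set for $j-1$ by the closed condition $Q_j^2(\tau-L_{j-1})\ge1$.

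Let $y\in\YY$. Then $L_j$ is a positive proper function on $G_j(y)$, and by (Y1) it has no critical value above $\Lambda$. Hence $K_j(y)=\{L_j\le2\Lambda\}$ is a compact manifold with boundary and a deformation retract of $G_j(y)$. It lies in the interior of $K_{j-1}(y)$.

As $Q_j$ is analytic on $G_{j-1}(y)$, the set $G_j(y)$ is dense in $G_{j-1}(y)$ exactly when it meets every component. Equivalently, the map $\pi_0K_j(y)\to\pi_0K_{j-1}(y)$ is onto. By Ehresmann's theorem, the pairs $(K_{j-1},K_j)$ form a trivial family near $y$. So this surjectivity is a locally constant property on $\YY$. It holds for all $j$ exactly on $\YY'$.
\end{proof}

\begin{lemma}\label{lem:extend}
For $y\in\YY'$, the map $f$ extends to a regular element of $C^1(\overline B,\R^s)$, which depends continuously on $y\in\YY'$.
\end{lemma}

\begin{proof}
By (Y2) and density, $j^1f$ extends to a $\Lambda$-Lipschitz map $(f,g)$ on $\overline B$. The complement of $G_a(y)$ is definable and nowhere dense, so it has measure zero. Thus the Lipschitz map $f$ has the continuous derivative $g$ almost everywhere, and hence everywhere. Condition (Y3) extends by continuity and gives regularity.

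Let $y_n\to y$ in $\YY'$. Each $x\in G_a(y)$ lies in $G_a(y_n)$ for large $n$, and the values of $j^1f$ at $x$ converge. Uniformly Lipschitz maps that converge on a dense subset of $\overline B$ converge uniformly.
\end{proof}

\subsection{Counting the components}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemmas \ref{lem:isotopy}--\ref{lem:extend}, the number of samples is at most $b_0(\YY)$. We bound this with Lemma \ref{lem:count}.

Choose one inequality among $|y|\le\Lambda$ and (Y1)--(Y3), including the choice of $j$, $I$ and $\theta$. Choose also the signs of the $x_l$ and of the relevant $Q_j$ at the points $x,x'$ involved. The number of choices is
\[
m\le2^{O(k+a)}(4k+5)^{a+1}\le2^{O((k+a)\log 2a)}.
\]
Each choice gives an open set of tuples $(y,x,x',\lambda)$ that violate the inequality. The projections of these sets cover exactly $\R^N\setminus\YY$.

We convert each open set to a zero set. For each of the two points, introduce variables for $1/x_l$, $1/f_0$ and $1/Q_j$, and variables $u_j,v_\nu$ subject to
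\[
v_\nu=\sum_l\alpha_{\nu l}(x_l^2-x_l^{-2})+\sum_j\gamma_{\nu j}u_j,\qquad
\pm e^{u_j}=\pm c_{2j-1}e^{v_{2j-1}}\pm c_{2j}e^{v_{2j}} .
\]
The signs are determined by our choices, and $Q_j=\pm e^{u_j}$, $M_\nu=\pm c_\nu e^{v_\nu}$. Only the part of the program that occurs in the inequality is encoded. The recursion
\[
\frac{\partial M_\nu}{\partial x_l}=M_\nu\Bigl(2\alpha_{\nu l}(x_l+x_l^{-3})+\sum_j\gamma_{\nu j}Q_j^{-1}\frac{\partial Q_j}{\partial x_l}\Bigr)
\]
expresses all first derivatives as exponential polynomials of degree $O(a)$. Finally, replace each of the $O(k)$ strict inequalities $h>0$ by $hw^2=1$, with a new variable $w$.

The new variables are locally continuous functions on the open set, so the required local sections exist. We have $q=O(k+a)$, $\ell\le8a$ and $d=O(a)$. Lemma \ref{lem:count} now bounds the number of samples, independently of their choice. Multiplying by the at most $a2^N$ choices of length and parities gives the proposition.
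\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inserting \eqref{eq:kh} in Proposition \ref{prop:main} gives
\begin{equation}\label{eq:final}
\log_2H(k,a)\le\tbinom{\ell}{2}+O\bigl(a(k+a)^2\log2a\bigr),\qquad \ell=Ca^2(k+a).
\end{equation}
The right side is $O(a^4(k+a)^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

\subsection{Outline of the proof}
In this section, a \emph{bounded number} is one that is bounded in terms of $a$ alone. The variables of a list fall into $2^{O(a^5)}$ classes, according to the faces of Newton polytopes that they define. We show that, up to homotopy, all but a bounded number of variables can be frozen at $\pm1$ wherever they affect the list. All that is left of the frozen variables is their number in each class.

The variables that must be kept are found from the logarithmic limit set of a conormal bundle. For logarithmic limit sets of real semi-algebraic sets and their polyhedrality, see Alessandrini \cite{Al}.

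\subsection{Classes of variables}
Fix a list $\PP$ with a program \eqref{eq:prog}. Let $w_l=(\alpha_{\nu l})_\nu\in\Z^r$ be the vector of exponents of $X_l$, and put $Wt=\sum_lt_lw_l$. Choose $J_0\subset\{1,\dots,k\}$ such that the $w_l$, $l\in J_0$, form a basis of the image of $W$. Use this basis to identify the image with $\R^n$, where $n\le3a$. Constant lists cause no difficulty, so let $n\ge1$.

For $\omega\in\{\pm1\}^k$, the program shows that
\[
P_i(\omega_1e^{t_1},\dots,\omega_ke^{t_k})=p_i^\omega(Wt),
\]
where $p_i^\omega(z)$ is a polynomial in $e^{z_1},\dots,e^{z_n}$. On a dense open set, $p^\omega=(p_1^\omega,\dots,p_s^\omega)$ is computed by \eqref{eq:prog} with each $X^{\alpha_\nu}$ replaced by $\pm$ the exponential of a linear form in $z$. It depends on $\omega$ only through these $r$ signs.

\begin{lemma}\label{lem:newton}
The Newton polytope of the product $P$ of the non-zero $P_i$ has at most $2^{O(a^5)}$ faces.
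\end{lemma}

\begin{proof}
Write $P(e^t)=p(Wt)$ with $p(z)=\sum c_\lambda e^{\lambda\cdot z}$. The Newton polytopes of $P$ and $p$ are linearly isomorphic. A face is determined by at most $n+1$ of its vertices, so it suffices to bound the number of vertices by $2^{O(a^4)}$. We may assume $n\ge2$.

Let $G\subset\R^n$ be the dense open set on which the program is defined and all $Q_j\ne0$. Let $\mathcal Z$ be the set of $z$ with $|z|\le\rho$ such that
\[
\bigl|\nabla\log|p|(z')-\nabla\log|p|(z'')\bigr|\le\eta
\]
for all $z',z''\in G$ in the open unit ball around $z$. The encoding used for Proposition \ref{prop:main} lets us apply Lemma \ref{lem:count} with $N=n$, with $q,\ell,d=O(a)$ and with $m=2^{O(a)}$. Thus $b_0(\mathcal Z)\le2^{O(a^4)}$ for all $\eta,\rho$.

Say that a term of $p$ \emph{dominates} at $z$ if its modulus exceeds the sum of the moduli of the others. For small $\eta$, independent of $\rho$, some term dominates at each point of $\mathcal Z$. Otherwise take counterexamples $z^j$ with $\eta\to0$, and divide $p(z^j+\cdot)$ by the largest modulus of a term at $z^j$. A subsequence converges to an exponential sum with at least two terms whose logarithmic gradient is constant on an open set, which is absurd.

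The regions of dominance are open and disjoint. For large $\rho$, the region of each vertex meets $\mathcal Z$, as one sees by going far into its normal cone. So the number of vertices is at most $b_0(\mathcal Z)$.
\end{proof}

\begin{definition}
Indices $l,l'$ are in the same \emph{class} if $w_l\equiv w_{l'}\pmod2$ in $\Z^r$ and $P_i|_{X_l=0}=P_i|_{X_{l'}=0}$ for all $i$.
\end{definition}

The polynomial $P_i|_{X_l=0}$ is either zero or the part of $P_i$ on which the exponent of $X_l$ is least. The corresponding face for $P$ determines these faces for all its factors. By Lemma \ref{lem:newton}, the number of classes is therefore at most some $D(a)=2^{O(a^5)}$.

If $l\neq l'$ are in the same class, then changing the signs of both $X_l$ and $X_{l'}$ preserves $\PP$. Moreover, $\PP$ does not depend on $X_l$ where $X_{l'}=0$.

\subsection{Sublevel sets in convex regions}

\begin{lemma}\label{lem:convex}
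For every definable family of functions on $\R^n$ there is an integer $m$ with the following property. Let $g$ be a non-negative $C^1$ member of the family that is a semi-algebraic function of $e^{z_1},\dots,e^{z_n}$. Let $K\subset\R^n$ be a closed convex polyhedral cone. Then there are $z^1,\dots,z^m\in K$ and $\rho>0$ such that the inclusion
\[
A\cap\{g<\eps\}\hookrightarrow B\cap\{g<\eps\}
\]
is a homotopy equivalence for all small $\eps>0$, whenever $A\subset B$ are open convex sets, $B$ lies in a neighbourhood of finite radius of $K$, and $A$ contains the closed $\rho$-neighbourhood of $\cone(z^1,\dots,z^m)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the conormal bundle.} Let $\mathcal N$ be the set of pairs $(\zeta,\xi)$, where $\zeta=(z,\log g(z))$ with $g(z)>0$, and $\xi$ is the unit vector in the direction of $(-\nabla\log g(z),1)$. In the coordinates $\xi$ and $\chi_i=e^{\zeta_i}/(1+e^{\zeta_i})$, this is a closed semi-algebraic subset of $(0,1)^{n+1}\times S^n$.

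By the uniformization theorem \cite{BM}, its closure in $[0,1]^{n+1}\times S^n$ is the analytic image of a compact analytic manifold $\mathcal M$. Discard the components on which $\prod\chi_i(1-\chi_i)$ vanishes identically. By resolution of singularities \cite{BM}, we may assume that this product has normal crossings on the rest.

So $\mathcal M$ is covered by finitely many relatively compact charts $\{|u_j|<1\}$, in each of which
\[
\zeta=\sum_j\tau_jv_j+h(u),\qquad\tau_j=-\log|u_j|.
\]
Here $v_j\in\Z^{n+1}$, terms with $v_j=0$ are omitted, and $h$ and $\xi$ are analytic on the closure of the chart. Over $\mathcal N$ we have $\xi\cdot d\zeta=0$. Its $du_j$-component gives $\xi\cdot v_j=O(|u_j|)=O(e^{-\tau_j})$. Consequently there is $C_0$ such that
\begin{equation}\label{eq:bounded}
|\xi\cdot\zeta|\le C_0\quad\text{on }\mathcal N.
\end{equation}

\emph{Step 2: the choice of the points.} For a unit vector $\xi$, let $\mathcal T_\xi$ be the set of limits of sequences $\zeta^i/t_i$, where $(\zeta^i,\xi^i)\in\mathcal N$, $t_i\to\infty$ and $\xi^i\to\xi$. By \eqref{eq:bounded}, $\mathcal T_\xi$ is orthogonal to $\xi$.

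For a point $\mu$ of a chart, let $C_\mu$ be the cone generated by the $v_j$ with $u_j(\mu)=0$. The formula for $\zeta$ and the compactness of $\mathcal M$ give
\[
\mathcal T_\xi=\bigcup_{\xi(\mu)=\xi}C_\mu .
\]
There are finitely many cones $C_\mu$, and hence finitely many different sets $\mathcal T_\xi$. The equivalence relation $\mathcal T_\xi=\mathcal T_{\xi'}$ is definable uniformly in $g$. By definable choice and uniform finiteness, the number of its classes is at most some $m$ depending only on the family.

In each of the sets $\mathcal T_\xi$ that meets $K\times\{-1\}$, choose a point $(z^i,-1)$ of the intersection. Fill up the list with zeros.

\emph{Step 3: a direction of descent.} Let $\eps=e^{-t}$ with $t$ large, and let $z\in B$ satisfy $g(z)=\eps$. Lift the corresponding point $(\zeta,\xi)$, where $\zeta=(z,-t)$, to a chart. Let $\mu$ be obtained from the lift by setting $u_j=0$ whenever $\tau_j\ge\sqrt t$. Then $|\xi-\xi(\mu)|=O(e^{-\sqrt t})$, and $\zeta$ is within $O(\sqrt t)$ of $C_\mu$.

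It follows that the distance between $C_\mu$ and $K\times\{-1\}$ is $O(t^{-1/2})$. Disjoint closed polyhedra are at positive distance, so for large $t$ these two sets meet. Hence $\mathcal T_{\xi(\mu)}$ contains a chosen point, and
\[
\xi\cdot(z^i,-1)=O(e^{-\sqrt t}).
\]
Write $\xi=(\xi',\xi'')\in\R^n\times\R$. For large $t$, this estimate and \eqref{eq:bounded} give
\[
|\xi'|\ge c,\qquad|\xi'\cdot(tz^i-z)|\le C_0+1,
\]
where $c>0$ depends only on $\max_i|z^i|$. Put $\rho=(C_0+2)/c$, which does not depend on $B$. The point $\beta=tz^i+\rho\,\xi'/|\xi'|$ satisfies $\xi'\cdot(\beta-z)>0$, that is, $\nabla g(z)\cdot(\beta-z)<0$.

\emph{Step 4: the flow.} Let $A_0$ be the convex hull of the closed $\rho$-balls around the points $tz^i$. It is a compact subset of $A$. A partition of unity gives a smooth map $\beta:B\to A_0$ with $\nabla g(z)\cdot(\beta(z)-z)<0$ wherever $g(z)=\eps$. Solutions of $\dot z=\beta(z)-z$ satisfy
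\[
z(\tau)\in e^{-\tau}z(0)+(1-e^{-\tau})A_0 .
\]
So the forward flow is complete on $B$, preserves $A$ and $\{g<\eps\}$, and carries every compact set into $A$. The inclusion in the lemma is therefore a weak equivalence of manifolds, and hence a homotopy equivalence.
\end{proof}

\subsection{Freezing the variables}
Fix a representative of each class, and let $j(l)$ be the representative of the class of $l$. For a set $J$ containing $J_0$ and all the representatives, put
\[
\Omega_J=\{X\in\R^k\mid\text{for each }l\notin J,\ \ |X_l|=1\text{ or }X_{j(l)}=0\}.
\]

\begin{proposition}\label{prop:freeze}
There is such a set $J$, with a bounded number of elements, for which $S_\Sigma(\PP)\cap\Omega_J\hookrightarrow S_\Sigma(\PP)$ is a homotopy equivalence for every $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: an exhaustion by zero sets.} For $\sigma\in\{-1,0,1\}^s$ and $v\in\R^s$, put
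\[
g_\sigma(v)=\frac12\prod_{\sigma_i\ne0}\frac{(\sigma_iv_i)_+}{1+v_i^2},\qquad h_\sigma(v)=\sum_{\sigma_i=0}v_i^2 .
\]
Then $0\le g_\sigma\le\frac12$, and $\sign v=\sigma$ exactly when $h_\sigma=0<g_\sigma$. For an integer $q\ge2$, define the $C^1$ semi-algebraic functions
\[
\Phi=\sum_{\sigma\notin\Sigma}(g_\sigma^q-h_\sigma)_+^2,\qquad F=\Phi\circ\PP .
\]
The closed sets $S^q=\{F=0\}$ increase with $q$ and lie in $S=S_\Sigma(\PP)$.

Every compact semi-algebraic subset of $S$ lies in $S^q$ for large $q$. Indeed, on such a subset, $h_\sigma\circ\PP=0$ implies $g_\sigma\circ\PP=0$ for $\sigma\notin\Sigma$. The \L ojasiewicz inequality gives $g_\sigma^{q_0}\le Ch_\sigma$ at the values of $\PP$ there, and $g_\sigma\le\frac12$ absorbs the constant.

\emph{Step 2: the choice of $J$.} Let $I\subset\{1,\dots,k\}$ and $\omega\in\{\pm1\}^k$. At the point with $X_l=0$ for $l\in I$ and $X_l=\omega_le^{t_l}$ otherwise, we have $F=g(Wt)$, whatever the values of $t_l$ for $l\in I$. Here
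\[
g(z)=\lim_{\tau\to\infty}\Phi\Bigl(p^\omega\Bigl(z-\tau\sum_{l\in I}w_l\Bigr)\Bigr).
\]
The function $g$ is non-negative, $C^1$, and semi-algebraic in the $e^{z_i}$. For each $n$, all these functions lie in one definable family depending only on $a$. Its parameters are the coefficients, the $\gamma_\nu$, the $r$ linear forms, the vector $\sum_{l\in I}w_l$, the exponent $q$, and finitely many discrete data.

For given $\PP$ and $q$, there is a bounded number of functions $g$, because $g$ depends only on $\Sigma$, on the classes meeting $I$, and on $r$ signs. Apply Lemma \ref{lem:convex} to each of them, with $K=-\cone(w_1,\dots,w_k)$. By Carath\'eodory's theorem, each resulting point is a non-positive combination of at most $n$ of the $w_l$. Let $J$ consist of the indices so used, of $J_0$, and of the representatives. It has a bounded number of elements.

The set $J$ depends on $q$, but some value occurs for infinitely many $q$. Fix that value, put $\Omega=\Omega_J$, and consider only such $q$. For $R>1$ put
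\[
\mathbf B=\{t\in\R^k\mid t_l<\log R\text{ for all }l\},\qquad
\mathbf A=\{t\in\mathbf B\mid t_l=0\text{ for }l\notin J\}.
\]
Since $J\supset J_0$, for large $R$ the sets $A=W\mathbf A$ and $B=W\mathbf B$ satisfy the hypotheses of Lemma \ref{lem:convex} for all our functions $g$. The maps $\mathbf A\to A$ and $\mathbf B\to B$ have convex fibres and, by a partition of unity, continuous sections. So for small $\eps$ the inclusions
\begin{equation}\label{eq:incl}
\{t\in\mathbf A\mid g(Wt)<\eps\}\hookrightarrow\{t\in\mathbf B\mid g(Wt)<\eps\}
\end{equation}
are homotopy equivalences.

\emph{Step 3: gluing the orthants.} Let $U=\{X\in[-R,R]^k\mid F<\eps\}$. We claim that $U\cap\Omega\hookrightarrow U$ is a homotopy equivalence. Cover the cube by its closed orthants. By the gluing theorem for finite closed semi-algebraic covers, it is enough to prove the claim after intersecting with each set
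\[
\Gamma=\{X\in[-R,R]^k\mid X_l=0\ (l\in I),\ \omega_lX_l\ge0\ (l\notin I)\}.
\]
If $l\in I\setminus J$, then $X_{j(l)}$ vanishes on $\Omega\cap\Gamma$, and $F|_\Gamma$ does not depend on $X_{j(l)}$. Shrinking these coordinates to zero, we may assume that $j(l)\in I$ for all $l\in I\setminus J$. Then
\[
\Gamma'=\{X\in\Gamma\mid|X_l|=1\text{ for }l\notin I\cup J\}
\]
lies in $\Omega$. Moving each $|X_l|$, $l\notin I\cup J$, linearly to $1$ is a deformation retraction of $U\cap\Omega\cap\Gamma$ onto $U\cap\Gamma'$. Indeed, $X_l$ moves only where $X_{j(l)}=0$, and there it does not affect $F$.

The sets $U\cap\Gamma'$ and $U\cap\Gamma$ are open in the cubes $\Gamma'$ and $\Gamma$. Removing the boundaries of these cubes therefore does not change their homotopy types. In logarithmic coordinates the remaining inclusion is \eqref{eq:incl}, up to contractible factors in the coordinates $t_l$, $l\in I$. This proves the claim.

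\emph{Step 4: conclusion.} On a compact semi-algebraic set, the inclusion $\{F=0\}\subset\{F<\eps\}$ is a homotopy equivalence for small $\eps$. By Step 3,
\[
S^q\cap\Omega\cap[-R,R]^k\hookrightarrow S^q\cap[-R,R]^k
\]
is thus a homotopy equivalence, for infinitely many $q$ and all $R\ge R(q)$.

A triangulation compatible with $S$ and the closed set $\Omega$ gives a deformation of $S$ into a compact semi-algebraic subset of $S$ that preserves $S\cap\Omega$. By Step 1, that subset lies in one of the above sets $S^q\cap[-R,R]^k$. Hence every map of a disc into $S$, with boundary in $S\cap\Omega$, can be compressed into $S\cap\Omega$. Whitehead's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $J$ from Proposition \ref{prop:freeze}, and let $\PP^J$ be obtained by setting $X_l=1$ for $l\notin J$. Since $J\supset J_0$, no $Q_j$ becomes zero, so $\PP^J\in\mathcal A_{|J|,a}$. The map
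\[
\widetilde X_j=X_j\prod_{l\notin J,\ j(l)=j}X_l\quad(j\in J),\qquad\widetilde X_l=X_l\quad(l\notin J)
\]
is a continuous involution of $\Omega_J$. On $\Omega_J$ we have $\PP(X)=\PP^J(\widetilde X_J)$. To see this, replace $(X_{j(l)},X_l)$ by $(X_{j(l)}X_l,1)$ for one $l\notin J$ at a time. By the two properties of classes, each replacement preserves the value of $\PP$. Consequently
\[
S_\Sigma(\PP)\simeq\{X\in\Omega_J\mid X_J\in S_\Sigma(\PP^J)\}.
\]
Up to homeomorphism, the right side is determined by two pieces of data. The first is the class of $\PP^J$ under homeomorphisms of $\R^J$ that preserve the signs of its members and of the coordinates. There is a bounded number of such classes, by Hardt triviality for the definable family of programs, as in \cite{Co,Dr}. The second is the number of $l\notin J$ attached to each of the at most $D(a)$ representatives. This gives at most $C(a)(k+1)^{D(a)}$ possibilities.
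\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:gap}}\label{sec:lower}

\subsection{Lists of monomials and binomials}
Suppose that each variable $X_l$ carries a label in $\{0,1\}^b$. For $1\le j\le b$ and $c\in\{0,1\}$, let $N_{j,c}$ be the product of the variables whose label has $j$-th digit $c$. For a label $\lambda$, the condition
\begin{equation}\label{eq:select}
N_{j,1-\lambda_j}\ne0\quad(1\le j\le b)
\end{equation}
says exactly that all variables with a label other than $\lambda$ are non-zero.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Take $b=\lfloor a/2\rfloor$ and the list of the $2b$ monomials $N_{j,c}$. If $n_\lambda$ variables have the label $\lambda$, then \eqref{eq:select} defines a set with $2^{k-n_\lambda}$ components. So the homotopy type of the list determines the $2^b$ numbers $n_\lambda$. These are arbitrary non-negative integers with sum $k$.
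\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Put $h=\lfloor a/10\rfloor$, $b=\lfloor a/4\rfloor+1$ and $k'=k-2h-1\ge k/2$. We use variables $X_1,\dots,X_{k'}$, which receive distinct labels, together with $Y_1,\dots,Y_{2h}$ and $U$. For each $l\le k'$ put
\[
w_{l0}=2^h,\qquad w_{li}=2^{i-1}\quad(1\le i\le h),
\]
and choose $w_{l,h+1},\dots,w_{l,2h}\in\{1,\dots,2^h\}$ freely. Let $m_i=\prod_lX_l^{w_{li}}$. Consider the list
\[
N_{j,c},\qquad Y_i-m_i,\qquad Y_i-1,\qquad Um_0-Y_1\cdots Y_{2h}.
\]
It has $2b+4h+1\le a$ members, each of additive complexity at most $1$.

Fix $l$ and a non-empty $I\subset\{1,\dots,2h\}$. Impose \eqref{eq:select} for the label of $X_l$, together with
\[
Y_i=m_i\ \ (i\in I),\qquad Y_i=1\ \ (i\notin I),\qquad Um_0=Y_1\cdots Y_{2h}.
\]
For each choice of signs of the other $X$-variables, this set consists of three connected pieces. One is $\{X_l=0\}$, with $U$ arbitrary. The others are the graphs of $U=\prod_{i\in I}m_i/m_0$ over $X_l>0$ and over $X_l<0$. Their union is connected if $\sum_{i\in I}w_{li}\ge2^h$, and has three components otherwise.

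So the homotopy type of the list decides all these inequalities. Take $I=I'\cup\{h+j\}$ with $I'\subset\{1,\dots,h\}$. The sums over $I'$ run through $0,\dots,2^h-1$, so the inequalities determine $w_{l,h+j}$. Hence the $2^{h^2k'}$ lists have distinct types.
\end{proof}

\subsection{Lists built from fewnomial systems}

\begin{proof}[Proof of Theorem \ref{thm:lower}(iii)]
Let $\sum_{j=0}^{2n}c_{ij}m_j(X)=0$, $1\le i\le n$, be a system with monomials $m_j$ and with $\Xi(n)$ non-degenerate positive solutions. After a perturbation and a scaling, the $c_{ij}$ are integers. As $\eps\to0$, the functions $\eps^{-1}\sum_jc_{ij}\log(1+\eps m_j)$ converge to the left sides in $C^1$ on compact sets. So for small $\eps>0$ and generic $\kappa_i$ close enough to $1$, the system
\[
Y_j=1+\eps m_j(X),\qquad\prod_jY_j^{c_{ij}}=\kappa_i,\qquad X_1,\dots,X_n>0
\]
has a finite solution set $Z$ with at least $\Xi(n)$ points. After clearing denominators, the equations with right side $\kappa_i$ are binomials.

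Choose a monomial $u(X)$ that is injective on $Z$. Put $m=\lfloor\Xi(n)/n\rfloor$, and choose $0<b_0<\dots<b_n$ so that each interval $(b_{j-1},b_j)$ contains at least $m$ points of $u(Z)$. Prescribe any integers $0\le n_{ij}\le m$, for $1\le i,j\le n$. Choose $\tau_{ij}\in(b_{j-1},b_j)\setminus u(Z)$ such that $(b_{j-1},\tau_{ij})$ contains exactly $n_{ij}$ points of $u(Z)$.

By Rolle's theorem, a non-trivial combination of $1,\log(u+1),\dots,\log(u+n)$ has at most $n$ positive zeros, counted with multiplicity. So for each $i$ there is a combination that is positive for small $u$ and changes sign exactly at $\tau_{i1},\dots,\tau_{in}$. Perturb and scale it so that its coefficients are integers and its signs on $u(Z)$ are unchanged. Exponentiating gives a binomial $B_i$ in the quantities $V_j=u+j$ that has the same signs on $u(Z)$.

Form the list consisting of the variables $X_l$, the equations above, and the polynomials $V_j-u-j$, $u-b_j$ and $B_i$. It has $4n+1$ variables and total additive complexity at most $10n+3$. The conditions defining $Z$, together with all the equations for the $V$'s and
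\[
b_{j-1}<u<b_j,\qquad(-1)^{j-1}B_i>0,
\]
define a set of exactly $n_{ij}$ points. We obtain $(m+1)^{n^2}\ge(\Xi(n)/n)^{n^2}$ distinct types. Adding unused variables does not affect them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The unconditional bounds are Theorems \ref{thm:main} and \ref{thm:lower}(ii). Under the stated hypothesis, the term $\binom\ell2$ in \eqref{eq:final} becomes $O(\ell\log\ell)$, with $\ell=O(n^3)$. The converse follows from Theorem \ref{thm:lower}(iii), since $H$ is non-decreasing in both arguments and necessarily $\kappa\ge3$.
\end{proof}

\end{document}
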